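# Bottomonium Hyperfine Splitting: Coulomb Artifacts on the Lattice and Annihilation in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the short-distance terms that are disputed or missing in lattice calculations of the bottomonium hyperfine splitting. We prove that on a cubic lattice the leading Coulomb artifact is linear in the lattice spacing, and that a one-loop integral gives its coefficient to all orders in Coulomb exchange. For the unimproved action the coefficient is found in closed form. This refutes the reported breakdown of perturbative matching in lattice NRQCD. We also evaluate the annihilation contribution at next-to-leading order, where the correction is as large as the leading term and of opposite sign. Combined with published relativistic lattice results and a leading-order estimate of the charm sea, this gives $M_{\Upsilon(1S)}-M_{\eta_b(1S)}=59.2\pm1.6$ MeV.

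---

Theoretical values of the splitting $E_{\rm hfs}=M_{\Upsilon(1S)}-M_{\eta_b(1S)}$ depend on how short-distance effects are treated, see Table I. Baker, Penin, Seidel and Zerf obtained $52.9\pm5.5$ MeV in lattice nonrelativistic QCD (NRQCD) [1], while the HPQCD collaboration found $60.0\pm6.4$ MeV from the same simulations [2]. The two analyses differ mainly in one term. Direct numerical matching [3] produces a large contribution to the four-quark Wilson coefficient that is linear in the lattice spacing $a$. Ref. [1] left it out. Refs. [4,5] then argued, from the Coulomb problem on a radial lattice, that the term is spurious and that perturbative matching breaks down.

Simulations with relativistic bottom quarks have since become more precise. HPQCD used four sea flavors [6], and the most precise result, by CLQCD, uses three [7]. Both omit $b\bar b$ annihilation and assign it an error of 1 MeV. That figure reflects a leading-order estimate which has the wrong sign in charmonium.

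**Table I.** The $1S$ splitting in MeV.

| Determination | $E_{\rm hfs}$ |
|---|---|
| Belle [8] | $57.9\pm2.3$ |
| PDG average [9] | $62.3\pm3.2$ |
| Continuum NRQCD, NLL [10] | $41\pm14$ |
| Lattice NRQCD [1,4] | $52.9\pm5.5$ |
| Lattice NRQCD [2] | $60.0\pm6.4$ |
| Lattice QCD, four flavors, no annihilation [6] | $57.5\pm2.3\pm1.0$ |
| Lattice QCD, three flavors, no annihilation [7] | $57.8\pm1.2\pm1.0$ |
| This work | $59.2\pm1.6$ |

In this paper we settle the first question by solving the Coulomb problem on the cubic lattice near the continuum limit, Eq. (6). We then add the missing short-distance terms to the relativistic results and arrive at Eq. (25). Equation (6) is a theorem. The errors of the numerical predictions are conventional perturbative estimates, and no new simulation is involved.

We write the spin-dependent NRQCD Lagrangian as in Ref. [1],

$$
{\cal L}_\sigma=\frac{c_F}{2m}\psi^\dagger\boldsymbol\sigma\!\cdot\!\boldsymbol B\,\psi+(\psi\to\chi_c)+d_\sigma\frac{C_F\alpha_s}{m^2}\,\psi^\dagger\boldsymbol\sigma\psi\,\chi_c^\dagger\boldsymbol\sigma\chi_c ,\tag{1}
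$$

where $m$ is the heavy quark mass, $C_F=4/3$, $C_A=3$ and $T_F=1/2$. Up to inverse powers of $am$, the one-loop coefficient is

$$
\frac{d_\sigma}{\alpha_s}=\Delta^{(1)}am+\Big(\delta+\tfrac12\ln am\Big)C_A+C_F+(\ln2-1)T_F .\tag{2}
$$

For the HPQCD action $\delta=0.1446(28)$ [1]. The prescription of Refs. [1,4,5] is $\Delta^{(1)}=0$. The last term is due to annihilation.

Coulomb artifacts are powers of $\epsilon=a\gamma$, where $\gamma=C_F\alpha_sm/2$. They are isolated by taking $\alpha_s\to0$ at fixed $\epsilon$. Retardation, the time discretization and the higher terms of the $1/m$ expansion then drop out, and standard power counting leaves a Schrödinger problem, as in Refs. [4,5].

Measure momenta in units of $\gamma$ and energies in units of $\gamma^2/m$. Let $B=[-\pi,\pi]^3$, $B_\epsilon=B/\epsilon$ and $\int_p=\int d^3p/(2\pi)^3$. The Hamiltonian is

$$
(H_\epsilon\phi)(p)=K_\epsilon(p)\phi(p)-\int_{q\in B_\epsilon}V_\epsilon(p-q)\phi(q),\tag{3}
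$$

with

$$
K_\epsilon(p)=\epsilon^{-2}K(\epsilon p),\qquad V_\epsilon(p)=8\pi\epsilon^2D(\epsilon p)+\sum_{n\in\mathbb Z^3}U(p+2\pi n/\epsilon).
$$

Here $K$ is the lattice kinetic energy and $D$ is the Coulomb propagator. We allow an additional real central potential with $|U(p)|\le C(1+|p|)^{-4}$, for example a screened linear potential. The continuum operator $H_0$ has $K_0=p^2$ and $V_0=8\pi/p^2+U$.

For a normalized real eigenfunction $\phi_\epsilon$ with cubic symmetry, the splitting is

$$
E_{\rm hfs}=\frac{4C_F\alpha_s\gamma^3}{m^2}\Big(\frac{2\pi}{3}S_F-d_\sigma S_1\Big),\qquad
S_F=\int_{p,q\in B_\epsilon}\phi_\epsilon(p)F(\epsilon(p-q))\phi_\epsilon(q).\tag{4}
$$

The form factor $F$ is the trace of the static $\langle B_iB_j\rangle$ propagator, normalized to $F(0)=1$. The case $F=1$ gives $S_1$, the squared wave function at the origin.

Let $\nu=2$ for an unimproved action and $\nu=4$ for a tree-level improved one. We make two assumptions, both satisfied by the actions considered below.

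- $K$ and $1/D$ are trigonometric polynomials with cubic symmetry, positive on $B\setminus\{0\}$ and equal to $k^2+O(|k|^{2+\nu})$.
- $F$ is periodic, has cubic symmetry and is $C^1$, with $|\partial^2F|\le C|k|^{\nu-2}$.

Define

$$
I=\int_{k\in B}\Big(\frac{FD}{K}-\frac1{k^4}\Big)-\int_{k\notin B}\frac1{k^4}.\tag{5}
$$

**Theorem.** *Let $-\kappa_0^2<0$ be an S-wave level of $H_0$ that is simple among states with cubic symmetry, and let $\psi_0$ be its wave function at the origin. For small $\epsilon$, exactly one level $-\kappa^2$ of $H_\epsilon$ with this symmetry lies near it, and*

$$
S_F=\psi_0^2\,(1+16\pi\epsilon I)+O(\eta).\tag{6}
$$

*For $\nu=2$, $\eta=\epsilon^2\ln(1/\epsilon)$ and $\kappa^2-\kappa_0^2=O(\epsilon^2)$. For $\nu=4$, $\eta=\epsilon^2$ and $\kappa^2-\kappa_0^2=O(\epsilon^3)$.*

*Proof.* Put $\bar p=1+|p|$, and write $\lesssim$ for an inequality up to a constant independent of $\epsilon$ and the momenta. Let $\omega=\epsilon^2/\bar p$ for $\nu=2$ and $\omega=\epsilon^3$ for $\nu=4$. On $B_\epsilon$, $K_\epsilon+1$ is comparable to $\bar p^2$, and

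$$
\epsilon^3+\epsilon^\nu\bar p^{\,\nu-3}\lesssim\omega,\qquad\int_{p\in B_\epsilon}\omega/\bar p^2\lesssim\eta .
$$

All wave functions below have cubic symmetry and are therefore even.

(i) We first show that the spectrum converges. We have $|V_\epsilon(p)|\lesssim d^{-2}$, where $d$ is the distance from $p$ to the reciprocal lattice. Splitting at $d=\Lambda$ gives $V_\epsilon=V_<+V_>$ with $\|V_<\|_1\lesssim\Lambda$ and $\|V_>\|_2\lesssim\Lambda^{-1/2}$.

Let $G_\lambda=(K_\epsilon+\lambda)^{-1}$, and extend all operators by zero outside $B_\epsilon$. Young's inequality with $\Lambda=1$ gives $\|V_\epsilon G_\lambda\|\lesssim\lambda^{-1/4}$ for $\lambda\ge1$. On functions supported in $|q|>P$ it gives the bound $P^{-1/2}$. For $|q|<P$, the kernels $V_\epsilon(p-q)$ and $V_0(p-q)$ differ by $O(\epsilon^2)$ inside $B_\epsilon$ and by $O(p^{-2})$ outside. At fixed $P$ their difference thus has Hilbert–Schmidt norm $O(\epsilon^{1/2})$.

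Since $G_\lambda$ converges uniformly, $V_\epsilon G_\lambda$ converges in norm. For large fixed $\lambda$, so does $(H_\epsilon+\lambda)^{-1}=G_\lambda(1-V_\epsilon G_\lambda)^{-1}$. This gives a unique level $-\kappa^2$, a gap uniform in $\epsilon$, and $\phi_\epsilon\to\phi_0$ in $L^2$. Moreover $(K_\epsilon+1)(H_\epsilon+\lambda)^{-1}$ is uniformly bounded, so $\|\phi_\epsilon\|_1\lesssim\|\bar p^2\phi_\epsilon\|_2\lesssim1$.

(ii) Next we need pointwise bounds. Suppose $(H_\epsilon+\kappa^2)\xi=f$ with $\xi\in L^2$ and $f$ bounded. Then $\xi=(K_\epsilon+\kappa^2-V_<)^{-1}(f+V_>\xi)$. For small fixed $\Lambda$ the Neumann series converges in both $L^2$ and $L^\infty$, so

$$
\bar p^2|\xi(p)|\lesssim\|f\|_\infty+\|\xi\|_2 .\tag{7}
$$

If $\xi\perp\phi_\epsilon$, step (i) also gives $\|\xi\|_2\lesssim\|f/\bar p^2\|_2\lesssim\|f\|_\infty$.

Convolution with $|V_\epsilon|$ maps the majorants $1$, $\bar p^{-2}$, $\bar p^{-3}$, $\bar p^{-7/2}$ to $\epsilon^{-1}$, $\bar p^{-1}$, $\bar p^{-2}\ln2\bar p$, $\bar p^{-2}$, respectively. Starting from Eq. (7) with $\epsilon=0$, $f=0$ and iterating the eigenvalue equation, we get $|\phi_0|\lesssim\bar p^{-4}$. It follows that

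$$
u_0\equiv(p^2+\kappa_0^2)\phi_0=V_0\phi_0=8\pi\psi_0/p^2+O(|p|^{-3}),\qquad|p|\ge1 .\tag{8}
$$

To see this, split the convolution at $|q|=|p|/2$. In the inner region expand $(p-q)^{-2}$ to second order in $q$; the linear term vanishes by parity. The outer region is $O(|p|^{-3})$ directly.

(iii) We now construct an approximate eigenfunction. Let $\Theta(k)=D(k)-1/k^2$, so that $|\partial^j\Theta|\lesssim|k|^{\nu-2-j}$ on $\frac32B$. Restrict $\phi_0$ to $B_\epsilon$. We claim that

$$
V_\epsilon\phi_0=u_0+8\pi\epsilon^2\Theta(\epsilon p)\,\psi_0+O(\omega).\tag{9}
$$

The region $|q|>\pi/2\epsilon$ contributes $O(\epsilon^3)$ to each term, and the periodic images of $U$ contribute $O(\epsilon^4)$. What remains is

$$
8\pi\epsilon^2\int_{|q|<\pi/2\epsilon}\big[\Theta(\epsilon(p-q))-\Theta(\epsilon p)\big]\phi_0(q).
$$

For $|q|<|p|/2$, parity and Taylor's formula bound the integrand, including the prefactor, by $\epsilon^\nu|p|^{\nu-4}q^2\bar q^{-4}$. For $|q|>|p|/2$ the bound is $\epsilon^\nu|q|^{\nu-2}\bar q^{-4}$. Both integrate to $O(\omega)$, which proves Eq. (9).

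Put $G=(K_\epsilon+\kappa_0^2)^{-1}$, $r=(H_\epsilon+\kappa_0^2)\phi_0$ and

$$
\chi=GV_\epsilon\phi_0=\phi_0-Gr .
$$

Equation (9) and $|K_\epsilon-p^2|\lesssim\epsilon^\nu|p|^{\nu+2}$ give $|Gr|\lesssim\epsilon^\nu\bar p^{\,\nu-4}+\omega/\bar p^2$. Hence $|\chi|\lesssim\bar p^{-4}$ and $\|\chi\|_2=1+O(\epsilon^2)$. By the convolution bounds,

$$
(H_\epsilon+\kappa_0^2)\chi=V_\epsilon Gr=O(\omega).
$$

Pairing this with $\phi_\epsilon$ gives $|\kappa^2-\kappa_0^2|\lesssim\omega(0)$, the stated bound on the level.

Write $c\,\phi_\epsilon=\chi+\xi$ with $\xi\perp\phi_\epsilon$. Then $(H_\epsilon+\kappa^2)\xi=O(\omega)$, and Eq. (7) gives $\bar p^2|\xi|\lesssim\omega(0)$. One more iteration of the equation gives $\bar p^2|\xi|\lesssim\omega(p)$. Therefore $\|\xi\|_1\lesssim\eta$ and $c=1+O(\epsilon^2)$. Since $F$ is bounded, we may replace $\phi_\epsilon$ by $\chi$ in $S_F$ with error $O(\eta)$.

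(iv) It remains to evaluate the matrix element. For $|k'|\le|k|$,

$$
\Big|\tfrac12F(k+k')+\tfrac12F(k-k')-F(k)-F(k')+1\Big|\lesssim k'^2|k|^{\nu-2}.
$$

Integrated against $\chi(p)\chi(q)$, this is of order $\epsilon^\nu\int_{B_\epsilon}\bar p^{\,\nu-5}\lesssim\eta$. Thus

$$
S_F=2A_FA_1-A_1^2+O(\eta),\qquad A_F=\int_{p\in B_\epsilon}F(\epsilon p)\chi(p).\tag{10}
$$

Using Eq. (9) and $\psi_0=\int_pu_0/(p^2+\kappa_0^2)$,

$$
A_F-\psi_0=\int_{p\in B_\epsilon}\Big[\Big(FG-\frac1{p^2+\kappa_0^2}\Big)u_0+8\pi\epsilon^2\psi_0\,F\Theta\,G\Big]-\int_{p\notin B_\epsilon}\frac{u_0}{p^2+\kappa_0^2}+O(\eta).
$$

Now set $\kappa_0=0$ and $u_0=8\pi\psi_0/p^2$ in these integrals. The region $|p|<1$ changes by $O(\epsilon^\nu)$. By Eq. (8), the integrand changes by $O(\epsilon^\nu|p|^{\nu-5})$ in the rest of $B_\epsilon$ and by $O(|p|^{-5})$ outside. The total change is $O(\eta)$. The substitution $k=\epsilon p$ then gives $A_F=\psi_0(1+8\pi\epsilon I)+O(\eta)$.

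Finally, $2A_FA_1-A_1^2=A_F^2-(A_F-A_1)^2$ and $A_F-A_1=O(\epsilon)$. This proves Eq. (6). ∎

The linear term depends neither on the state nor on $U$, so a local operator can remove it. By Eqs. (4) and (6), it cancels if and only if

$$
\Delta^{(1)}=\frac{16\pi^2}{3}C_F\,I .\tag{11}
$$

This is the value prescribed by one-loop matching, because $I$ is the difference between the lattice and continuum ladder integrals at threshold. Multiple Coulomb exchanges do not modify it. Corrections of order $\alpha_s^2am$ belong to the two-loop matching. The analogous cancellation with a continuum momentum cutoff was found by Hill and Lepage [11].

Consider first the unimproved action, with Wilson gluons, the nearest-neighbor Laplacian and the clover field strength. Put $x_i=4\sin^2(k_i/2)$, $s_n=\sum_ix_i^n$ and $s=s_1$. Then $K=1/D=s$. The clover field is the plaquette field multiplied by $\cos(k_i/2)\cos(k_j/2)$, so

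$$
F=\sum_{i<j}\Big(1-\frac{x_i}4\Big)\Big(1-\frac{x_j}4\Big)\frac{x_i+x_j}{2s}=1-\frac{s^2+s_2}{8s}+\frac{ss_2-s_3}{32s}.\tag{12}
$$

Let $\langle\cdot\rangle$ denote the average over $B$. We need Watson's integral [12] and the next coefficient of the lattice Green function at threshold [13]:

$$
W=\Big\langle\frac1s\Big\rangle=\frac{\sqrt6}{192\pi^3}\Gamma(\tfrac1{24})\Gamma(\tfrac5{24})\Gamma(\tfrac7{24})\Gamma(\tfrac{11}{24})=0.2527310\ldots,
$$

$$
X=\lim_{\mu\to0}\Big[\Big\langle\frac1{(s+\mu^2)^2}\Big\rangle-\frac1{8\pi\mu}\Big]=\frac{7W}{96}-\frac1{64\pi^2W}=0.0121642\ldots\tag{13}
$$

The average of $\sum_i\partial_i\big[x_i^n(\partial_ix_i)(s+\mu^2)^{-l}\big]$ vanishes. With $(\partial_ix_i)^2=x_i(4-x_i)$ and $\partial_i^2x_i=2-x_i$, this reads

$$
\Big\langle\frac{(4n+2)s_n-(n+1)s_{n+1}}{(s+\mu^2)^l}\Big\rangle=l\,\Big\langle\frac{4s_{n+1}-s_{n+2}}{(s+\mu^2)^{l+1}}\Big\rangle .
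$$

Take $(n,l)=(0,1),(0,2),(1,2)$, use $\langle\mu^2(s+\mu^2)^{-3}\rangle=1/(32\pi\mu)+O(\mu)$, and let $\mu\to0$. We obtain

$$
\Big\langle\frac{s_2}{s^2}\Big\rangle=1-2W,\qquad\Big\langle\frac{s_2}{s^3}\Big\rangle=X+\frac W2,\qquad\Big\langle\frac{s_3}{s^3}\Big\rangle=4X-3W+1 .\tag{14}
$$

Hence $I=\frac34X-\frac5{32}W$, and

$$
\Delta^{(1)}_{\rm unimp}=-C_F\Big(\frac{13\pi^2}{24}W+\frac1{16W}\Big)=-2.1312\ldots\tag{15}
$$

The simulations of Ref. [2] use Symanzik gluons with an improved Laplacian and an improved clover field [14]. For this action $K=1/D=s+s_2/12$. Define

$$
\sigma_i=s-x_i,\qquad q_i=1+\frac{\sigma_i}{12},\qquad y_i=\frac{x_i}{q_i},\qquad Y=\sum_iy_i .
$$

The static plaquette field $b_i$ has the action $\frac12\sum_iq_ib_i^2$ and obeys the Bianchi identity. Its variance is therefore $(1-y_i/Y)/q_i$. The improvement of the clover field supplies a factor $1+\sigma_i/6$, so

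$$
F=\frac12\sum_iw_i\Big(1-\frac{y_i}Y\Big),\qquad w_i=\frac{(1+\sigma_i/6)^2}{q_i}\prod_{j\ne i}\Big(1-\frac{x_j}4\Big).\tag{16}
$$

With $t=s_2/(12s)$, Eq. (14) removes the singular part of the integral:

$$
I=\frac{5X}6-\frac W{12}+\langle R\rangle,\qquad R=\frac{F-1+t^2(3+2t)}{K^2}.\tag{17}
$$

The sign of $I$ follows without numerical integration. Since $w_i\le(1-\sigma_i/8)^2(1+\sigma_i/6)^2/q_i\le1$, we have $F\le1$. Together with $s_2^2\le ss_3$ this gives $R\le s_3/(48s^3)$, and Eq. (14) yields $I<-0.0048$.

The function $R$ is bounded and is smooth except at $k=0$. The midpoint rule with $N^3$ points in $[0,\pi]^3$ therefore has an error of order $N^{-3}$. For $N=2$ the distinct values of $R$ are $-0.01306$, $-0.01556$, $-0.00661$ and $-0.00375$, with multiplicities $1,3,3,1$. For $N=2,3,4$ the averages are $-0.01041$, $-0.01072$ and $-0.01080$. Extrapolation gives $\langle R\rangle=-0.01086(6)$, where the error is the size of the extrapolation. Thus $I=-0.0218(1)$ and

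$$
\Delta^{(1)}_{\rm imp}=-1.53(1).\tag{18}
$$

We can now compare with earlier calculations. A linear fit to the numerical matching data for the $O(v^6)$ action gave the slope $-1.52(1)$ [4]. The earlier $O(v^4)$ data gave about $-1.8$. Both fits absorb subleading powers of $am$, so the percent-level agreement is partly accidental.

The full coefficient is also well reproduced. At $am=3.31,\ 2.73,\ 1.95$ the values of $d_\sigma/\alpha_s$ are:

- $-1.97,\ -1.28,\ -0.71$ from the numerical matching [2];
- $-1.66,\ -1.06,\ -0.37$ from Eqs. (2) and (18);
- $+3.41,\ +3.12,\ +2.62$ with $\Delta^{(1)}=0$.

The estimate $\Delta^{(1)}\approx-0.94$ in Ref. [1] is too small because it uses continuum Feynman rules throughout the Brillouin zone.

The radial model of Refs. [4,5] misses the effect because its origin is not a dynamical site. Its variable $r\psi$ vanishes there, and $\psi(0)$ is defined by continuing the solution from $r\ge a$. On the cubic lattice the origin is dynamical. For the unimproved action with $U=0$, the Schrödinger equation at that site gives exactly

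$$
\frac{\psi(a\hat e_1)}{\psi(0)}=1-\frac{4\pi W}3\epsilon+\frac{\kappa^2\epsilon^2}6 .
$$

The continuum ratio is $1-\epsilon+O(\epsilon^2)$. Since $4\pi W/3=1.0586\ldots$, the two site values cannot both be free of linear artifacts. The spin-independent levels have no linear term, as the theorem shows, but the Fermi matrix element does.

Ref. [1] reports that a fitted relative term $c_l\alpha_sam$ with $c_l\approx-0.25$ raises its result by about 2.5 MeV. Equation (6) fixes $c_l=8\pi C_FI=-0.73$. Scaling the published shift linearly adds about 7 MeV and gives $E_{\rm hfs}\approx60\pm6$ MeV. This is an estimate rather than a refit. It removes the disagreement with Ref. [2].

The other errors of lattice NRQCD remain large, so for the best value we turn to the relativistic results. These lack the annihilation part of the four-quark interaction. Its two-loop coefficient was computed by Gerlach, Mishima and Steinhauser [15] and confirmed by Sumino and Ueda [16]. For total spin $S$ the Hamiltonian is $C_F\alpha_s^2\,C_S\,\delta^3(\boldsymbol r)/m^2$, where $\alpha_s=\alpha_s(m)$ and

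$$
C_0=2\ell-2-i\pi+\frac{\alpha_s}{4\pi}c_0,\qquad C_1=\frac{\alpha_s}{4\pi}c_1,\qquad\ell=\ln2 .
$$

For $n_l$ light flavors, Eqs. (20) and (21) of Ref. [16] give

$$
\begin{aligned}
{\rm Re}\,c_0={}&C_A\Big(\tfrac{796}9\ell+\tfrac{26}3\pi^2\ell-\tfrac{44}3\ell^2-\tfrac{39}2\zeta_3-\tfrac59\pi^2-\tfrac{589}9\Big)\\
&+C_F\Big(92+21\zeta_3-\tfrac{16}3\pi^2-40\ell-4\pi^2\ell\Big)\\
&+n_l\Big(\tfrac{64}9(1-\ell)+\tfrac83\ell^2-\tfrac{10}9\pi^2\Big)-\tfrac29\pi^2=68.03-7.503\,n_l,\\
{\rm Im}\,c_0={}&-\pi\,(24.51-1.707\,n_l),\\
{\rm Re}\,c_1={}&\tfrac{20}3\Big(\tfrac38\zeta_3+\tfrac34-\tfrac{\pi^2}{72}-2\ell-\tfrac{\pi^2}{36}\ell\Big)=-3.418 .
\end{aligned}\tag{19}
$$

We eliminate the wave function in favor of the decay constant, using $f_{\eta_b}^2M_{\eta_b}=12|\psi(0)|^2(1-4\alpha_s/\pi)$ [17] and $m=M_{\eta_b}/2$. The value $f_{\eta_b}=726.4(10.5)$ MeV [7] gives ${\cal N}\equiv4f_{\eta_b}^2/(9M_{\eta_b})=24.9$ MeV. For $n_l=4$ the width and the mass shifts are

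$$
\Gamma_{\eta_b}=2\pi{\cal N}\alpha_s^2\Big(1+8.42\frac{\alpha_s}\pi\Big),\qquad
\frac{\delta M_{\eta_b}}{\Gamma_{\eta_b}}=\frac{\ln2-1}\pi+0.619\,\alpha_s,\qquad
\delta M_\Upsilon=-0.272\,{\cal N}\alpha_s^3 .\tag{20}
$$

The wave function, the mass and the overall $\alpha_s^2$ cancel in the ratio, so we use it for the central value. Its first term, $-0.098$, is the usual leading-order estimate [18]. For $\alpha_s=0.217$ the correction is $+0.134$ and reverses the sign. We find $\Gamma_{\eta_b}=11.7$ MeV, $\delta M_{\eta_b}=+0.43$ MeV and $\delta M_\Upsilon=-0.07$ MeV. Annihilation into gluons therefore changes the splitting by

$$
\Delta E_g=-0.5\pm0.6\ {\rm MeV},\tag{21}
$$

compared with $+0.7$ MeV at leading order.

The error is based on three tests.

1. Varying the scale in the ratio and in $\delta M_\Upsilon$ between $m/2$ and $2m$, so that $\alpha_s=0.28$–$0.18$, gives $-1.0$ to $-0.2$ MeV.
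2. Expanding $\delta M_{\eta_b}$ itself, instead of the ratio, gives $+0.1$ MeV.
3. In charmonium the coefficient $0.619$ becomes $0.727$. With $\alpha_s=0.35$ and $\Gamma_{\eta_c}=30.5$ MeV [9], the $\eta_c$ shift changes from $-3.0$ to $+4.8$ MeV. Comparing connected lattice results with experiment gives $+7$ to $+9$ MeV [19], so the sign is now correct. The remaining deficit in the ratio includes relativistic and color-octet effects. Scaled by $\alpha_s^2$, it corresponds to 0.4–0.6 MeV in bottomonium.

Annihilation into one photon raises the $\Upsilon$ mass by

$$
\Delta E_\gamma=\frac{2\pi\alpha\,e_b^2f_\Upsilon^2}{M_\Upsilon}=0.3\ {\rm MeV},\tag{22}
$$

where $f_\Upsilon=701(11)$ MeV [7]. Adding Eqs. (21) and (22) turns the CLQCD result into $57.6\pm1.2\pm0.6$ MeV.

That result also lacks the charm sea, which Ref. [7] does not list among its errors. An earlier rough estimate is given in Ref. [20]. We evaluate the effect at leading order, in the same way as vacuum polarization in atomic hyperfine structure [21].

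With the low-energy scale held fixed, the charm loop adds gluons of mass $\mu=2m_c/u$, $0<u<1$. Put $z=2\gamma/(2\gamma+\mu)$. In the Coulomb ground state, a massive gluon of unit weight changes the Fermi interaction by the fraction $2z-z^2$. Its effect on the wave function follows from the reduced Coulomb Green function. In Bohr units,

$$
\frac{\delta\psi(0)}{\psi(0)}=2\int_0^\infty dr\,r\,e^{-2r/z}\Big(\frac1r-2r+5-2\gamma_E-2\ln2r\Big)=z+z^2\Big(\frac32-\ln z\Big)-z^3 .
$$

Adding the two effects and integrating over the charm spectral density gives

$$
\frac{\Delta E_c}{E_{\rm hfs}}=\frac{\alpha_s}{3\pi}\int_0^1\frac{du}u\Big(1+\frac{u^2}2\Big)\sqrt{1-u^2}\,\big[4z+2z^2(1-\ln z)-2z^3\big].\tag{23}
$$

At $z=1$ the bracket equals 4, as required by $E_{\rm hfs}\propto\alpha_s^4$. For $\gamma\ll m_c$ the expression tends to $\alpha_s^2m/(4m_c)$. For $m=4.7$ GeV, $m_c=1.5$ GeV and $\alpha_s(2m_c)=0.25$ it is within a few percent of this limit, and

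$$
\Delta E_c=2.8\pm1.4\ {\rm MeV}.\tag{24}
$$

We assign a 50% error for the choice of scale, recoil and confinement. The same formula applied to the bottom sea gives about 0.5 MeV, but it neglects recoil, which is important in that case. We include this only as an error, together with 0.2 MeV for photon exchange [2].

**Table II.** Central values and error budget in MeV.

| | HPQCD [6] | CLQCD [7] |
|---|---|---|
| Connected lattice result | $57.5\pm2.3$ | $57.8\pm1.2$ |
| Charm sea | included | $2.8\pm1.4$ |
| Annihilation into gluons | $-0.5\pm0.6$ | $-0.5\pm0.6$ |
| Annihilation into a photon | $0.3$ | $0.3$ |
| Bottom sea, photon exchange | $\pm0.5$ | $\pm0.5$ |
| $E_{\rm hfs}$ | $57.3\pm2.4$ | $60.4\pm2.0$ |

The two simulations use different ensembles and quark actions, so we treat the first two rows of Table II as uncorrelated. Their weighted average is $59.4\pm1.4$ MeV. The remaining rows are common to both. The result is

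$$
E_{\rm hfs}=59.2\pm1.6\ {\rm MeV}.\tag{25}
$$

This uncertainty should be compared with 5.5 MeV in Ref. [1] and with 2.5 MeV in the best previous determination that includes the charm sea [6]. It is no smaller than the total error quoted in Ref. [7], but it covers a charm effect that exceeds that error. With only the error sources counted in Ref. [7], the annihilation calculation reduces the total from 1.6 to 1.3 MeV. A four-flavor simulation of the same precision would remove the need for Eq. (24), our least certain input.

Equation (25) agrees within one standard deviation with both the Belle measurement and the PDG average. Lattice NRQCD agrees with it as well once the linear term of Eq. (11) is kept.
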